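# Optimal spin squeezing by two-axis countertwisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the two-axis countertwisting Hamiltonian of Kitagawa and Ueda squeezes a coherent state of $N$ spins, as $N\to+\infty$. On logarithmic time scales, the smallest transverse variance tends to $(1+\sqrt7)/8$. Thus the Heisenberg scaling predicted in 1993 holds, but the predicted constant $1/2$ does not. We also compute the lower limit of the infimum over all times, which is strictly smaller. The proof follows the state along the hyperbolic level of the classical Hamiltonian. As an application, we encode a qubit into a GHZ state in a time of optimal order.

## 1 Introduction

Let $J_x,J_y,J_z$ be the components of the total spin of $N$ spins $1/2$. They act on the symmetric subspace $\mathcal H_k$, of dimension $k=N+1$. Let $\psi_k$ be the coherent state at the north pole, that is, a unit vector with $J_z\psi_k=\frac N2\psi_k$. *Two-axis countertwisting* is the evolution
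$$\psi_k(t)=e^{-itA_k}\psi_k,\qquad A_k=\frac1k\,(J_xJ_y+J_yJ_x).$$
The mean spin stays on the $z$ axis. We denote by $V_N(t)$ the smallest variance of a spin component orthogonal to this axis, so that $V_N(0)=N/4$. The gain in interferometry is measured by the parameter $\xi_N^2(t)=NV_N(t)/\langle J_z\rangle^2$ of Wineland et al. [20].

Kitagawa and Ueda [12] introduced this model together with one-axis twisting. The latter is solvable and brings the variance down to order $N^{1/3}$. For countertwisting, they concluded from numerical computations that the variance goes down to $1/2$, a value independent of $N$. This *Heisenberg scaling* has made the model a benchmark in quantum metrology [15, 18]. It is supported by simulations and approximate calculations [1, 11], most recently by a formal continuum limit [6, Appendix C]. The eigenvectors can also be described by a Bethe ansatz [16]. However, we know of no proof that $\min_tV_N(t)$ stays bounded, and of no determination of the best value over all times.

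The difficulty is of semiclassical nature. The operator $\frac2kA_k$ is a Toeplitz operator on the sphere with principal symbol $xy$, and $\psi_k$ sits at a hyperbolic point. The best squeezing occurs at the Ehrenfest time, when the state has spread over a whole great circle. This spreading has been studied for Hamiltonians on $\mathbb R^2$ [5, 17, 19]. Here we need the expectation of $J_y^2$, an operator of norm $N^2/4$, up to $o(1)$.

Our approach comes from the singular Bohr–Sommerfeld conditions of Colin de Verdière and Parisse [2, 3], which Le Floch [13] extended to Toeplitz operators. The critical level is regarded as a graph. One uses the normal form $x\xi$ at each vertex, crosses the vertex with a transfer matrix, and transports solutions along the edges. The spectrum of $xy$ on the sphere is one of the examples of [13]. We apply the same scheme to the time evolution.

### 1.1 Main result

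Set $t_k=\frac12\ln(2k)$, and define
$$v(\tau)=\frac18+\frac18e^{-2\tau}+\frac7{32}e^{2\tau},\qquad 
\rho(\tau)=\frac1{\sqrt\pi}\int_{\mathbb R}\frac{1-e^{2\tau}u^2}{1+e^{2\tau}u^2}\,e^{-u^2}du .$$
Let $\nu$ be the probability measure on $\mathbb R$ with density proportional to $|\Gamma(\frac34+\frac{i\varepsilon}2)|^2$, and put
$$V_\infty=\frac18\left(1+\int_{\mathbb R}\sqrt{1+4\varepsilon^2}\,d\nu(\varepsilon)\right).$$

**Theorem** (Theorems 4.1, 5.3 and 6.1). *The following statements hold as $N\to+\infty$.*

1. *Locally uniformly in $\tau$, one has $V_N(t_k+\tau)\to v(\tau)$, and at the same times $\frac2N\langle J_z\rangle\to\rho(\tau)$.*
2. *For every $C>1/2$,*
$$\min_{0\le t\le C\ln N}V_N(t)\to\frac{1+\sqrt7}8,\qquad N\min_{0\le t\le C\ln N}\xi_N^2(t)\to\min_\tau\frac{4v(\tau)}{\rho(\tau)^2}.$$
*The first of these minima is attained only at times $\frac12\ln(4N/\sqrt7)+o(1)$.*
3. *Over all times,*
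$$\liminf_{N\to+\infty}\ \inf_{t\in\mathbb R}V_N(t)=V_\infty<\frac{1+\sqrt7}8 .$$

The three constants are approximately $0.456$, $3.91$ and $0.405$. The lower limit in the third statement is reached along a sequence $N=2p$ with $p$ prime. We do not prove that the infimum converges along all integers, and we give no bound on the times at which it is approached.

The method also gives the order of the time needed to encode a qubit into a GHZ state of $n$ qubits with bounded pair interactions. Guo et al. [7] proved a lower bound of order $(\ln n)/n$. Yin gave a numerically supported protocol of duration $O((\ln n)^2/n)$ [21], and then one of duration $n^{-1+\delta}$, for any $\delta>0$, with polynomially small error [22]. Theorem 7.1 attains the order $(\ln n)/n$, with an error that we only prove to be $o(1)$.

### 1.2 Structure of the article

In section 2, we identify $\mathcal H_k$ with a space of functions on the great circle $y=0$. Section 3 shows that $A_k$ is close to the quantization of $x\xi$ along this whole circle. We prove this directly, because we need estimates in Sobolev norms. Section 4 treats the first passage from one pole to the other, and section 5 uses the transfer matrix to treat the later ones. Arbitrary times require an arithmetic property of the spectrum and are handled in section 6. The application is in section 7.

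## 2 Preliminaries and notations

Scalar products are antilinear in the first variable. Constants $C$ do not depend on $k$. Limits are taken with the parity of $N$ fixed, which is no loss of generality.

### 2.1 Symmetries

Let $\psi_{k,n}$, $0\le n\le N$, be the orthonormal basis defined by $\psi_{k,0}=\psi_k$ and
$$J_z\psi_{k,n}=\left(\tfrac N2-n\right)\psi_{k,n},\qquad (J_x-iJ_y)\psi_{k,n}=\sqrt{(n+1)(N-n)}\,\psi_{k,n+1}.\tag{1}$$
The operator $A_k$ changes $n$ by $\pm2$, and (1) gives $\|A_k^r\psi_k\|\le C_r$ for every $r$.

The state $\psi_k(t)$ stays in the span $\mathcal H_k^{\rm ev}$ of the vectors with even $n$. Hence $J_x$ and $J_y$ have mean zero. Their covariance is $\frac k2\langle A_k\rangle$, which is conserved and vanishes at $t=0$. Therefore
$$V_N(t)=\min\left(\|J_x\psi_k(t)\|^2,\|J_y\psi_k(t)\|^2\right).\tag{2}$$

The quarter turn about the $z$ axis, given by $R_k\psi_{k,n}=(-i)^n\psi_{k,n}$, anticommutes with $A_k$ and exchanges $J_x^2$ and $J_y^2$. In particular,
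$$\|J_x\psi_k(t)\|=\|J_y\psi_k(-t)\|.\tag{3}$$

### 2.2 The model operator

We equip $L^2=L^2(-\pi,\pi)$ with the basis $e_m=(2\pi)^{-1/2}e^{im\theta}$, $m\in\mathbb Z+N/2$, and define $D$ by $De_m=me_m$. The Sobolev space $H^r$ is the domain of $D^r$, with norm $\|f\|_r=\|(1+D^2)^{r/2}f\|$. With braces denoting anticommutators, set
$$P=\tfrac12\{1+\cos\theta,D\},\qquad K=\tfrac12\{1-\cos\theta,D\},\qquad A=\tfrac12\{\sin\theta,D\}.$$
These operators are symmetric and bounded from $H^{r+1}$ to $H^r$. Moreover,
$$D=\tfrac12(P+K),\qquad L:=e^{i\theta}\left(D+\tfrac12\right)=\tfrac12(P-K)+iA .$$

We identify $L^2$ unitarily with $L^2(\mathbb R)$ through $u=\tan(\theta/2)$, treating functions as half-densities. With $D_u=-i\partial_u$, we get
$$P=D_u,\qquad K=uD_uu,\qquad A=\tfrac12(uD_u+D_uu).$$
So $A$ is the quantization of $x\xi$, and $U(s)=e^{-isA}$ is the dilation $U(s)f(u)=e^{-s/2}f(e^{-s}u)$. It comes from a smooth flow on the circle, so it preserves each $H^r$. It satisfies
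$$U(-s)PU(s)=e^{-s}P,\qquad U(-s)KU(s)=e^sK.\tag{4}$$
Consequently, if $Q$ is a polynomial of degree $l$ in $P,K,A$, then
$$\|U(-s)QU(s)f\|_r\le Ce^{l|s|}\|f\|_{r+l},\qquad \|U(s)f\|_r\le Ce^{r|s|}\|f\|_r.\tag{5}$$

Let $h_n(u)$ be the Hermite functions, which belong to every $H^r$, and let $g=h_0=\pi^{-1/4}e^{-u^2/2}$. From $Pg=iug$ and $Kg=iu(u^2-1)g$, we obtain
$$\|Pg\|^2=\tfrac12,\qquad\|Kg\|^2=\tfrac78,\qquad\langle Pg,Kg\rangle=\tfrac14,\qquad Kg=\left(\tfrac12-iA\right)Pg.\tag{6}$$

On functions of given parity, $A$ is diagonalized by the Mellin transform
$$\tilde f(z)=\int_0^{+\infty}f(u)u^{z-1}du,\qquad z=\tfrac12-i\varepsilon .$$
The transform of $ug$ is a multiple of $2^{z/2}\Gamma(\frac{z+1}2)$. Hence the spectral measure of $A$ associated with $Pg$ is $\nu/2$. By (6), $\int(1+4\varepsilon^2)\,d\nu=7$, and the Cauchy–Schwarz inequality gives $V_\infty<(1+\sqrt7)/8$.

### 2.3 Spin operators on the circle

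Using the standard eigenbasis of $J_y$, we identify $\mathcal H_k$ with the span of the $e_m$, $|m|\le N/2$. Let $\Pi_k$ be the orthogonal projector onto it. Put $b(x)=\max(1-4x^2,0)^{1/2}$ and $D_\pm=(D\pm\frac12)/k$. Then
$$J_y=D,\qquad \tfrac2k(J_z\pm iJ_x)=e^{\pm i\theta}b(D_\pm),\qquad A_k=\operatorname{Im}\big(L\,b(D_+)\big),\tag{7}$$
where $\operatorname{Im}B=(B-B^*)/2i$. These formulas extend $J_x$, $J_z$ and $A_k$ by zero on $\mathcal H_k^\perp$, and we extend $R_k$ by the identity. They show that
$$\tfrac2kJ_z\to\cos\theta,\qquad\tfrac2kJ_x\to\sin\theta\qquad\text{strongly on }L^2.\tag{8}$$
The matrix of $J_z$ has nonnegative entries, so we may choose $\psi_k$ with positive Fourier coefficients.

## 3 Normal form

### 3.1 Normal form along the edges

**Proposition 3.1.** *Let $s_0,s\in[-t_k,t_k]$ and $f\in H^{11}$. There exists $r$ such that $\|r\|_5\le Ck^{-1/2}\|f\|_{11}$ and*
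$$\big\|e^{-i(s-s_0)A_k}U(s_0)f-U(s)(f+r)\big\|\le Ck^{-3/2}\|f\|_{11}.$$

*Proof.* We have $|b(x)-1+2x^2|\le Cx^4$ on $\mathbb R$. Thus (7) gives
$$A_k=A+k^{-2}Q+E_k,\qquad Q=-2\operatorname{Im}\left(L\left(D+\tfrac12\right)^2\right),\qquad\|E_kf\|\le Ck^{-4}\|f\|_5 .$$
Set $W(s)=k^{-2}U(-s)QU(s)$. By (5), its norm from $H^{l+3}$ to $H^l$ is at most $C_lk^{-2}e^{3|s|}$. The integral of this bound over $[-t_k,t_k]$ is $O(k^{-1/2})$.

Put $f_0=f$ and $f_{l+1}(s)=-i\int_{s_0}^sW(s')f_l(s')\,ds'$. Then
$$\|f_1\|_8\le Ck^{-1/2}\|f\|_{11},\qquad\|f_2\|_5\le Ck^{-1}\|f\|_{11}.$$
Take $r=f_1+f_2$ and $w(s)=U(s)(f+r(s))$. We have $w(s_0)=U(s_0)f$ and
$$(i\partial_s-A_k)w=-U(s)W(s)f_2-E_kw .$$
The norm of the first term has integral $O(k^{-3/2})\|f\|_{11}$. The second has norm at most $Ck^{-4}e^{5|s|}\|f\|_{11}$, whose integral is of the same order. Duhamel's formula gives the result. ∎

By density and unitarity, we deduce the following.

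**Corollary 3.2.** *For every $f\in L^2$, $\|e^{-i(s-s_0)A_k}U(s_0)f-U(s)f\|\to0$ uniformly in $s_0,s\in[-t_k,t_k]$.*

### 3.2 Normal form at a vertex

Let $\mathcal F$ be the unitary Fourier transform in the variable $u$, so that $\mathcal Fh_n=(-i)^nh_n$.

**Proposition 3.3.** *For each $n$, $U(t_k)\psi_{k,n}\to h_n$ in every $H^r$. Consequently, $U(t_k)R_kU(-t_k)\to\mathcal F$ strongly.*

*Proof.* Introduce
$$X_k=\sqrt{2/k}\,J_x,\qquad Y_k=\sqrt{2/k}\,D,\qquad\delta_k=-i\sqrt{k/2}\,(e^{i\theta}-1).$$
Let $\mathcal V_n$ be the span of $\psi_{k,0},\dots,\psi_{k,n}$. By (1), the operators $X_k$, $Y_k$ and $k-2J_z$ map $\mathcal V_n$ to $\mathcal V_{n+1}$, with norms bounded uniformly in $k$.

Call a sequence $\phi_k$ of trigonometric polynomials of degree at most $N/2+O(1)$ *polar* if, for every $M$, there are $n$ and a bounded sequence $w_k\in\mathcal V_n$ with $\|\phi_k-w_k\|=O(k^{-M})$. We claim that $Y_k$, $\delta_k$ and $\delta_k^*$ preserve polar sequences. They have norm $O(\sqrt k)$ on such polynomials, so it is enough to apply them to a bounded sequence $w_k\in\mathcal V_n$. The case of $Y_k$ is clear.

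Let $q$ be the Taylor polynomial of $1/b$ of degree $2M$. Then $|1-b(x)q(x)|\le Cx^{2M+2}$ on $\mathbb R$, so (7) yields
$$e^{\pm i\theta}w_k=\left(1-\frac{k-2J_z}k\pm i\sqrt{\frac2k}\,X_k\right)q(D_\pm)w_k+O(k^{-M-1}).$$
Since $q$ is even and $q(0)=1$, it follows that
$$\delta_kw_k=X_kw_k+k^{-1/2}w_k'+O(k^{-M}),\tag{9}$$
with $w_k'$ bounded in $\mathcal V_{n+2M+1}$. The same holds for $\delta_k^*$. This proves the claim.

Now $\delta_k^*\delta_k=k(1-\cos\theta)$, so (4) gives
$$U(-t_k)DU(t_k)=\tfrac12Y_k+\tfrac14\left(1-\tfrac1{2k}\right)\{\delta_k^*\delta_k,Y_k\}.$$
By the claim, $f_{k,n}=U(t_k)\psi_{k,n}$ is bounded in every $H^r$, hence relatively compact in every $H^r$. To identify the limits, we use
$$U(t_k)Y_kU(-t_k)=P+\frac K{2k},\qquad U(t_k)\delta_kU(-t_k)=\frac u{1-iu/\sqrt{2k}}.$$
From $(X_k+iY_k)\psi_k=0$ and (9), any limit point $f$ of $f_{k,0}$ solves $(u+\partial_u)f=0$. It has norm one, and $f(0)\ge0$ by our choice of $\psi_k$. So $f=g$.

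In the same way, (1) and (9) show by induction that $f_{k,n+1}$ tends to $(u-\partial_u)h_n/\sqrt{2(n+1)}=h_{n+1}$. Finally, the unitary operator $U(t_k)R_kU(-t_k)$ multiplies $f_{k,n}$ by $(-i)^n$, which gives the last assertion. ∎

## 4 The first passage

**Theorem 4.1.** *Locally uniformly in $\tau$, $\psi_k(t_k+\tau)\to U(\tau)g$ in $H^1$. In particular, $V_N(t_k+\tau)\to v(\tau)$ and $\frac2N\langle J_z\rangle\to\rho(\tau)$.*

*Proof.* Apply Proposition 3.1 with $s_0=-t_k$, $s=\tau$ and $f=U(t_k)\psi_k$. By Proposition 3.3, $f$ tends to $g$ in $H^{11}$. On $\mathcal H_k$, one has $\|\cdot\|_1\le k\|\cdot\|$. Hence
$$\|\psi_k(t_k+\tau)-\Pi_kU(\tau)(f+r)\|_1=O(k^{-1/2}),$$
and the convergence in $H^1$ follows. By (4) and (6),
$$\|J_y\psi_k(t_k+\tau)\|^2\to\tfrac14\|e^{-\tau}Pg+e^\tau Kg\|^2=v(\tau).$$
By (8), $\|J_x\psi_k(t_k+\tau)\|$ is of order $k$, so the minimum in (2) is given by $J_y$. The limit of $\langle J_z\rangle$ also follows from (8), since $\cos\theta=(1-u^2)/(1+u^2)$. ∎

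## 5 Transfer matrix and later passages

### 5.1 Crossing a vertex

The half turn $I=e^{-i\pi D}$ about the $y$ axis preserves $\mathcal H_k$ and anticommutes with $J_x$, $A_k$ and $A$. In the variable $u$,
$$If(u)=\operatorname{sgn}(u)^N|u|^{-1}f(-1/u).$$
Thus $G_k=R_kI$ commutes with $A_k$ and exchanges $J_x^2$ and $J_y^2$ on $\mathcal H_k$. It sends the edges leaving the south pole to those leaving the north pole. Set $T=\mathcal FI$.

**Proposition 5.1.** *For every fixed $n\ge0$, uniformly in $|s|\le t_k$,*
$$\big\|G_k^n\psi_k((2n+1)t_k+s)-U(s)T^ng\big\|\to0 .$$

*Proof.* By Corollary 3.2, it is enough to treat $s=-t_k$. For $n=0$, this is Proposition 3.3. If the assertion holds for $n$, its case $s=t_k$ and Proposition 3.3 give
$$G_k^{n+1}\psi_k((2n+2)t_k)=R_kU(-t_k)IT^ng+o(1)=U(-t_k)T^{n+1}g+o(1).\qquad∎$$

Let $f$ have parity $\sigma\in\mathbb Z/2\mathbb Z$. Then $If$ has parity $\sigma+N$, and $\widetilde{If}(z)=(-1)^\sigma\tilde f(1-z)$. We also have the classical formula
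$$\widetilde{\mathcal Ff}(z)=\gamma_\sigma(z)\tilde f(1-z),\qquad\gamma_\sigma(z)=\frac{\Gamma(z)}{\sqrt{2\pi}}\left(e^{-i\pi z/2}+(-1)^\sigma e^{i\pi z/2}\right).$$
Therefore $T^ng$ has parity $nN$, and
$$\widetilde{T^ng}(z)=\pm\,\pi^{-1/4}\,2^{z/2-1}\,\Gamma(z/2)\prod_{l=1}^n\gamma_{lN}(z).\tag{10}$$

*Remark.* The two numbers $k^{-i\varepsilon}\gamma_\sigma(\frac12+i\varepsilon)$ are the eigenvalues of the transfer matrix of [13, section 6.1]. So each crossing of a vertex multiplies the state by this matrix. The next lemma shows that a single crossing destroys the Heisenberg scaling.

**Lemma 5.2.** *For $n\ge1$, $T^ng$ does not belong to $H^1$.*

*Proof.* An element $f$ of $H^1$ is Hölder continuous of exponent $1/2$ in $\theta$. In the variable $u$, it is therefore $f(0)+O(|u|^{1/2})$ near $0$ and $O(|u|^{-1})$ at infinity. Hence $\tilde f(z)-f(0)/z$ extends holomorphically to $-\frac12<\operatorname{Re}z<1$.

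At $z=0$, the function $\gamma_0$ has a simple pole, while $\gamma_1$ is finite and nonzero. If $nN$ is even, (10) has a pole of order at least two, which is impossible for an element of $H^1$. If $nN$ is odd, then $T^ng$ is odd, so continuity would force $f(0)=0$. But (10) still has a pole. ∎

### 5.2 The minimum on logarithmic time scales

**Theorem 5.3.** *If $0\le t_k'\le C\ln N$ and $V_N(t_k')$ is bounded, then $t_k'-t_k$ is bounded. Consequently, the second statement of the main theorem holds.*

*Proof.* Write $t_k'=(2n+1)t_k+s_k$ with $|s_k|\le t_k$. Passing to subsequences, we may assume that $n$ is fixed and that $s_k$ converges in $[-\infty,+\infty]$. Put $\phi_k=G_k^n\psi_k(t_k')$. By (2), we may also assume that one of $\|J_x\phi_k\|$, $\|J_y\phi_k\|$ is bounded.

For $h\in H^1$, Proposition 5.1 and (5) give
$$\|J_y\phi_k\|\le C\sqrt k\,\|h\|_1+k\big(\|T^ng-h\|+o(1)\big).$$
Hence $\|J_y\phi_k\|=o(k)$. If $\|J_x\phi_k\|$ were bounded, then $R_k\phi_k$ would be bounded in $H^1$, and a subsequence would converge in $L^2$ to a unit vector $f$. By (8),
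$$\tfrac2k\|J_y\phi_k\|=\tfrac2k\|J_xR_k\phi_k\|\to\|f\sin\theta\|>0,$$
a contradiction.

So $\phi_k$ is bounded in $H^1$, and a subsequence of $U(s_k)T^ng$ converges in $L^2$ to a unit vector of $H^1$. Since $U(s)\to0$ weakly as $|s|\to+\infty$, the limit of $s_k$ is finite. Then $T^ng\in H^1$, so $n=0$ by Lemma 5.2. This proves the first assertion.

Since $N\xi_N^2\ge4V_N$, Theorem 4.1 now shows that the minimizers of both $V_N$ and $\xi_N^2$ are $t_k+O(1)$, and it gives the limits of the minima. The function $v$ attains its minimum $(1+\sqrt7)/8$ only at $e^{2\tau}=2/\sqrt7$. ∎

## 6 Arbitrary times

**Theorem 6.1.** *One has $\liminf_{N\to+\infty}\inf_{t\in\mathbb R}V_N(t)=V_\infty$.*

### 6.1 The lower bound

By (2) and (3), it is enough to bound $\|D\psi_k(t_k')\|^2$ from below, for arbitrary times $t_k'$. We may assume that this quantity converges to a finite limit, and that $\psi_k(t_k')\to f$ weakly in $H^1$ and strongly in $L^2$. We must show that $\|Df\|^2\ge V_\infty$.

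The number $\langle\psi_k(t),e^{-isA_k}\psi_k(t)\rangle$ does not depend on $t$. By Corollary 3.2, $e^{-isA_k}\to U(s)$ strongly. Comparing $t=t_k'$ with $t=t_k$, we get $\langle f,U(s)f\rangle=\langle g,U(s)g\rangle$. Thus $f$ and $g$ have the same spectral measure $\mu$ with respect to $A$.

Next, $PK=(D_uu)^2=(A-\frac i2)^2$. Together with (4), this gives
$$\langle Pf,U(s)Kf\rangle=e^{-s}\left\langle\left(A+\tfrac i2\right)f,\,U(s)\left(A-\tfrac i2\right)f\right\rangle,$$
first for smooth functions and then on $H^1$ by density. The right-hand side depends only on $\mu$, so we may replace $f$ by $g$. A finite complex measure is determined by its Fourier transform. Hence, by (6), for every bounded Borel function $\omega$,
$$\langle Pf,\omega(A)Kf\rangle=\frac12\int\omega(\varepsilon)\left(\tfrac12-i\varepsilon\right)d\nu(\varepsilon).\tag{11}$$
Taking $\omega=1$ gives $\langle Pf,Kf\rangle=\frac14$. Taking $\omega$ of modulus one so that the integrand is positive gives
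$$\|Pf\|\,\|Kf\|\ge\frac14\int\sqrt{1+4\varepsilon^2}\,d\nu .$$
Therefore $\|Df\|^2=\frac14(\|Pf\|^2+\|Kf\|^2)+\frac18\ge V_\infty$.

### 6.2 Independence of the central eigenvalues

To reach the bound, we need to prescribe the phases $e^{-it\varepsilon}$ of the eigenvalues near the critical value. We choose $N$ so that this is possible.

There exist $\eta>0$ and infinitely many primes $p\equiv3\pmod8$ such that the odd number $\ell=(p+1)/4$ has no prime factor up to $p^\eta$. This is a standard consequence of the fundamental lemma of the sieve and the Bombieri–Vinogradov theorem [10, chapters 6 and 17]. Indeed, the numbers $(p+1)/4$ with $p\le x$ and $p\equiv3\pmod8$ have density $1/(q-1)$ at each odd prime $q$ and level of distribution $x^{1/3}$. For small $\eta$, at least $cx/(\ln x)^2$ of them survive sifting up to $x^\eta$.

In the rest of this section, $p$ is a large prime of this kind, $N=2p$, and $d=2\ell=(p+1)/2$.

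Write $J_\pm=J_x\pm iJ_y$. A rotation about the $z$ axis conjugates $kA_k$ to $\frac12(J_+^2+J_-^2)$. By (1), the restriction of this operator to $\mathcal H_k^{\rm ev}$ is the Jacobi matrix $\mathsf J$ of size $2d$ with zero diagonal and off-diagonal entries $c_i>0$, where
$$c_i^2=i(2i-1)(p+1-i)(2p+1-2i),\qquad1\le i\le p.$$

**Lemma 6.2.** *On $\mathcal H_k^{\rm ev}$, the operator $A_k$ is invertible and has $O(\Lambda^2\ln^2k)$ eigenvalues in $[-\Lambda,\Lambda]$.*

*Proof.* The matrix $\mathsf J$ has even size, so it is invertible. Above the diagonal, the nonzero entries of $\mathsf J^{-1}$ are
$$\pm\frac{c_{i+1}c_{i+3}\cdots c_{j-1}}{c_ic_{i+2}\cdots c_j},\qquad i\le j\text{ odd},$$
and its diagonal vanishes. The sequence $(c_i)$ is log-concave, and the ratio of two consecutive terms is at most $\sqrt6$. So the square of this entry is at most $6/(c_ic_j)$. Since $c_i\ge i(p+1-i)$, we have $\sum c_i^{-1}=O(k^{-1}\ln k)$. Hence $\operatorname{tr}A_k^{-2}=k^2\operatorname{tr}\mathsf J^{-2}=O(\ln^2k)$ on $\mathcal H_k^{\rm ev}$. ∎

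Let $\chi_r\in\mathbb Z[x]$ be the characteristic polynomial of the upper left block of $\mathsf J$ of size $r$. It has the parity of $r$. We have $c_{2d-i}=c_i$ and $c_d=pd$. Splitting into symmetric and antisymmetric vectors gives
$$\det(x-\mathsf J)=F(x)F(-x),\qquad F=\chi_d-pd\,\chi_{d-1}.$$

**Lemma 6.3.** *One has $F\equiv x^d\pmod p$, and $p$ divides each of $F(0)$ and $F'(0)$ exactly once.*

*Proof.* On polynomials in $w$ of degree at most $N$, the representation is given by $J_+=\partial_w$ and $J_-=Nw-w^2\partial_w$. Modulo $p$, we obtain
$$J_+^2+J_-^2=(1+w^4)\partial_w^2+2w^3\partial_w=\vartheta^2,$$
where $\vartheta=y\partial_w$ is a derivation of the field $\mathbb F_p(w,y)$, with $y^2=1+w^4$.

We recall why $\vartheta^p=0$; this is the classical supersingularity of the curve $y^2=1+w^4$. The exponents in $y^{p-1}=(1+w^4)^{(p-1)/2}$ are multiples of $4$ not exceeding $2p-2$. As $p\equiv3\pmod4$, none of them is $-1$ modulo $p$. So $y^{p-1}$ has a polynomial primitive $B$, and $\vartheta(B/y^p)=1$. Now $\vartheta^p$ is a derivation, hence a multiple of $\vartheta$, and it kills $B/y^p$. Thus $\vartheta^p=0$. It follows that $J_+^2+J_-^2$ is nilpotent modulo $p$, and $F\equiv x^d$.

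Next, $c_1^2=p(2p-1)$, while $p$ does not divide $c_i^2$ for $2\le i\le d-1$. The assertion on $F(0)=\pm c_1^2c_3^2\cdots c_{d-1}^2$ follows. Finally, $F'(0)=-pd\,\chi_{d-1}'(0)$, and $\chi_{d-1}'(0)\equiv\pm c_2^2c_4^2\cdots c_{d-2}^2\not\equiv0\pmod p$. ∎

**Proposition 6.4.** *For $p$ large enough, the eigenvalues of $A_k$ on $\mathcal H_k^{\rm ev}$ that lie in $(0,k^{\eta/3}]$ are linearly independent over $\mathbb Q$.*

*Proof.* Up to signs and the factor $k$, these eigenvalues are distinct roots of $F$. By Lemma 6.2, it is enough to prove that any set of at most $p^\eta$ roots of $F$ is independent. We work in an algebraic closure of $\mathbb Q_p$.

By Lemma 6.3, $F$ is an Eisenstein polynomial. A root $\lambda$ is therefore a uniformizer of $\mathbb Z_p[\lambda]$, and
$$\lambda^d=-F(0)\big(1+\kappa\lambda+O(\lambda^2)\big),$$
where $\kappa=F'(0)/F(0)$ is a unit. Since $p\nmid d$, the bracket has a $d$-th root $1+\kappa\lambda/d+O(\lambda^2)$. Dividing $\lambda$ by this root, we get a uniformizer $\varpi$ such that
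$$\varpi^d=-F(0),\qquad\lambda=\varpi+\frac\kappa d\varpi^2+O(\varpi^3).$$
Thus $\lambda=\sum_{r=0}^{d-1}a_r\varpi^r$ with $a_r\in\mathbb Z_p$ and $a_1a_2\ne0$. If $\zeta$ is a primitive $d$-th root of unity, the roots of $F$ are
$$\lambda_l=\sum_ra_r\zeta^{lr}\varpi^r,\qquad0\le l<d.$$

Suppose that $\sum n_l\lambda_l=0$, with rational $n_l$ of which at most $p^\eta$ are nonzero. The extension $\mathbb Q_p(\zeta)$ is unramified, so $1,\varpi,\dots,\varpi^{d-1}$ are independent over it. Since $\zeta^\ell=-1$, the coefficients of $\varpi$ and $\varpi^2$ give
$$\sum_{l=0}^{\ell-1}(-1)^l(n_l-n_{l+\ell})(-\zeta)^l=0,\qquad\sum_{l=0}^{\ell-1}(n_l+n_{l+\ell})(\zeta^2)^l=0 .$$
Both $-\zeta$ and $\zeta^2$ are primitive $\ell$-th roots of unity, and every positive integer $a\le p^\eta$ is prime to $\ell$. The cyclotomic polynomial is irreducible over $\mathbb Q$, so each identity remains true when its root of unity is raised to the power $a$. Each identity has at most $p^\eta$ nonzero terms, so a Vandermonde determinant shows that all its coefficients vanish. Hence every $n_l$ is zero. ∎

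### 6.3 Sharpness of the bound

Consider a real odd function of the form
$$\varphi(\varepsilon)=\alpha_0\varepsilon+\sum_{l=1}^r\alpha_l\sin(s_l\varepsilon),\qquad s_l>0 .$$
By Proposition 6.4 and Kronecker's theorem, there is a time $t_k'$ such that
$$|e^{-i(t_k'-t_k)\varepsilon}-e^{i\varphi(\varepsilon)}|\le k^{-2}$$
for every eigenvalue $\varepsilon\in(0,k^{\eta/3}]$ on $\mathcal H_k^{\rm ev}$. By oddness, the same holds for the opposite eigenvalues. The remaining ones carry a mass $O(k^{-\infty})$, because $\|A_k^n\psi_k\|\le C_n$. Hence
$$\|\psi_k(t_k')-e^{i\varphi(A_k)}\psi_k(t_k)\|_1=O(k^{-1}).$$

Expanding the exponential, we can write $e^{i\varphi(\varepsilon)}=\sum_n\beta_ne^{-i\tau_n\varepsilon}$ with $\sum|\beta_n|e^{|\tau_n|}<+\infty$. By (7), $\|[D,A_k]\phi\|\le\|D\phi\|+\frac12\|\phi\|$. So Gronwall's lemma gives $\|\psi_k(t_k+\tau)\|_1\le Ce^{|\tau|}$ for all $\tau$. Theorem 4.1 and dominated convergence now show that
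$$\psi_k(t_k')\to f:=e^{i\varphi(A)}g\quad\text{in }H^1.$$

By (4), $Pf=e^{i\varphi(A-i)}Pg$ and $Kf=e^{i\varphi(A+i)}Kg$. Put
$$w(\varepsilon)=\operatorname{Im}\varphi(\varepsilon+i)=\alpha_0+\sum_l\alpha_l\sinh(s_l)\cos(s_l\varepsilon).$$
From (6) and (11), we get
$$\|Df\|^2=\frac18+\frac18\int\left(e^{2w}+\left(\varepsilon^2+\tfrac14\right)e^{-2w}\right)d\nu.\tag{12}$$

The function $w$ can be any real cosine polynomial. The right-hand side of (12) equals $V_\infty$ for $w_*=\frac14\ln(\varepsilon^2+\frac14)$. Let $w_M$ be the $2M$-periodic function equal to $w_*$ on $[-M,M]$. It is even and continuous, hence a uniform limit of cosine polynomials. Moreover, $w_*(0)\le w_M\le w_*$. By dominated convergence as $M\to+\infty$, the infimum of (12) over $\varphi$ is $V_\infty$. Since $V_N(t_k')\le\|D\psi_k(t_k')\|^2$, Theorem 6.1 is proved. ∎

## 7 An application: GHZ encoding

Consider $n$ qubits evolving under $\sum_{a<c}h_{ac}(t)$, where $h_{ac}$ acts on two qubits and $\|h_{ac}\|\le1$. Rotations of single qubits are instantaneous. A *GHZ encoding with error $\eta$* maps $|\beta\rangle|0\rangle^{\otimes(n-1)}$ within distance $\eta$ of $|\beta\rangle^{\otimes n}$, for $\beta=0$ and $\beta=1$.

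After a time $t$, the commutator of two normalized observables on distinct qubits is at most $Ce^{Cnt}/n$ [7]. An encoding with small error therefore takes a time at least $c(\ln n)/n$.

**Theorem 7.1.** *There exist GHZ encodings of duration at most $C(\ln n)/n$ whose error tends to $0$ as $n\to+\infty$.*

The first step below is an echo, as in [4, 21]. The second is a composite pulse in the sense of [14].

*Proof.* By a diagonal argument, it is enough to reach an error $O(\eta)$ for each fixed $\eta>0$ and all large $n$, with $C$ independent of $\eta$. Label the data qubit $0$. Split the others into a set $E$ of $N=\lfloor n/2\rfloor$ qubits and its complement $E'$. On $E$,
$$kA_k=\frac12\sum_{a<c}(\sigma_a^x\sigma_c^y+\sigma_a^y\sigma_c^x),\qquad X:=\frac2kJ_x=\frac1k\sum_a\sigma_a^x .$$
So $e^{\pm itA_k}$ and $e^{it\sigma_0^zX}$ each take the time $t/k$.

*Step 1: amplification.* For fixed $M,s>1$, let
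$$\mathcal W=e^{-i(t_k-\ln M)A_k}\,R_k\,e^{i(t_k-s)A_k}\,e^{\frac i2Me^s\sigma_0^zX}\,e^{-i(t_k-s)A_k}.$$
It maps $|\beta\rangle\psi_k$ to $|\beta\rangle\phi_\pm$, where $\pm=(-1)^\beta$. By Corollary 3.2, Proposition 3.3 and (8),
$$\phi_\pm\to U(-\ln M)\,\mathcal F\left[g(u)\exp\left(\frac{\pm iMu}{1+e^{-2s}u^2}\right)\right].$$
As $s\to+\infty$, this limit tends to $\sqrt M\,g(M(u\mp1))$. For large $M$, the latter function is concentrated where $\sin\theta=\pm1$. So we can fix $M$ and $s$ such that $\|(X\mp1)\phi_\pm\|\le\eta$ for large $n$. The duration of $\mathcal W$ is $(3t_k+O_\eta(1))/k$.

*Step 2: copying the sign.* Define
$$\varrho(\vartheta)=\sum_{l>q/2}\binom ql\cos^{2l}\vartheta\,\sin^{2q-2l}\vartheta,\qquad a=\varrho+i(1-\varrho).$$
Since $|a|\le1$, the Fejér–Riesz theorem completes $a$ to a matrix $\Omega(\vartheta)\in SU(2)$ with upper left entry $a$, whose entries are Laurent polynomials of degree at most $q$ in $e^{2i\vartheta}$. By Hoeffding's inequality [9], $\Omega$ is $O(e^{-cq})$-close to the identity for $|\vartheta|\le\frac\pi8$, and to $i\sigma^z$ for $|\vartheta-\frac\pi2|\le\frac\pi8$. After a constant conjugation, we may replace $\sigma^z$ by $\sigma^x$.

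Any such matrix is the product of a constant and of at most $2q$ factors $e^{i\vartheta\,\mathbf n\cdot\sigma}$, with unit vectors $\mathbf n$ [8]. We apply this product to all qubits of $E'$ simultaneously, with $\vartheta=\frac\pi4(1-X)$. Each factor takes the time $\pi/(4k)$.

The component of $\phi_\pm$ on which $|X\mp1|>\frac12$ has norm at most $2\eta$. So, up to an error $4\eta+O(ne^{-cq})$ and a known phase, the state becomes $|\beta\rangle\,\phi_\pm\,|\beta\rangle^{\otimes E'}$. We take for $q$ a large fixed multiple of $\ln n$.

*Step 3: conclusion.* Apply $\mathcal W^{-1}$, which returns $E$ to $|0\rangle^{\otimes N}$. Then apply
$$\exp\left(\frac{i\pi}{4|E'|}\sum_{a\in E',\,c\in E}(1-\sigma_a^z)\sigma_c^x\right).$$
This takes a time $O(1/n)$ and flips every qubit of $E$ exactly when $\beta=1$. A rotation of the data qubit removes the known phase. The total duration is $O((\ln n)/n)+O_\eta(1/n)$. ∎
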